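# Global strong solutions of two-dimensional compressible nematic and Navier–Stokes flows with sublinear bulk viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Wang proved that two-dimensional compressible nematic flow with a planar director and bulk viscosity $\lambda=\rho^\beta$ has global strong solutions for large data if $\beta>4/3$. We prove this for all $\beta\ge1$, and also for sublinear laws such as $\lambda=\rho/\log^a(e+\rho)$ with $a<1/8$. The director may take values in a closed hemisphere, and vacuum is allowed. The sublinear range is new even for the barotropic Navier–Stokes equations. The main tool is an estimate for the signed integral of the effective viscous flux along particle paths.

## 1. Introduction

For $\mu>0$ and $\gamma>1$, consider

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\operatorname{div}u\big)-\nabla d\cdot\Delta d,\\
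d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1 .
\end{cases}\tag{1.1}
$$

The domain $\Omega$ is $\mathbb R^2$, $\mathbb T^2$ or $\mathbb R^2_+$. On $\partial\mathbb R^2_+$ we impose $u_2=\operatorname{curl}u=0$ and $\partial_2d=0$. For constant $d$, (1.1) is the barotropic Navier–Stokes system. We write $\dot g=D_tg=g_t+u\cdot\nabla g$.

### Previous results

For liquid crystals with $\lambda=\rho^\beta$, Zhong and Zhou [ZZ] obtained global strong solutions for $\beta>4/3$ under an angle condition on $d_0$. Lei and Wang removed that condition for $\mathbb S^1$-valued directors, on $\mathbb R^2$ and $\mathbb R^2_+$ in [LW1], and on tori and bounded domains in [LW2]. They also require $\beta>4/3$, and [LW1] leaves $1<\beta\le4/3$ open. Radial flows are treated in [MY].

For barotropic Navier–Stokes flow without symmetry, the successive ranges are:

- $\beta>3$, by Vaigant and Kazhikhov [VK];
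- $\beta>4/3$, by Huang and Li [HL];
- $\beta>1$, and $\lambda=\rho\log^s(e+\rho)$ with $s>1/2$, by Fan, Jiang, Li and Lü [FJLL];
- $\lambda=\rho$, by Fan, Huang and Lei [FHL] on $\mathbb T^2$, and by Li, Liang and Ye [LLY] on $\mathbb R^2$ with vacuum at infinity.

For the heat-conducting system, which is a different model, Lei and Song [LS] treat certain laws of the form $\rho(1+\rho)^{-\varepsilon}/\log\log(e^e+\rho)$.

### The result

We assume that $0\le\lambda\in C^1([0,\infty))\cap C^\infty((0,\infty))$ and that, for some $\kappa\ge1$ and $0<a<1/8$,

$$
\rho|\lambda'(\rho)|\le\kappa\,(2\mu+\lambda(\rho)),\qquad \liminf_{\rho\to\infty}\frac{\lambda(\rho)(\log\rho)^a}{\rho}>0. \tag{H}
$$

**Theorem.** Assume (H). Let $q>2$ and $\tilde\rho\ge0$, with $\tilde\rho=0$ on $\mathbb T^2$. Suppose that

$$
\rho_0\ge0,\quad \rho_0-\tilde\rho\in H^1\cap W^{1,q},\quad \sqrt{\rho_0}\,u_0,\ \nabla u_0\in L^2,\quad \nabla d_0\in H^1,
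$$

and that $d_0$ takes values in the closed hemisphere $\{d\in\mathbb S^2:d_3\ge0\}$. If $\tilde\rho=0$, suppose that $0<\int\rho_0(1+|x|)^b<\infty$ for some $b\in(0,1]$. On $\partial\mathbb R^2_+$, suppose that $u_{0,2}=0$ and $\partial_2d_0=0$.

Then (1.1) has a unique global strong solution with $(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0)$ such that, on every finite time interval,

$$
\begin{gathered}
\rho-\tilde\rho\in L^\infty(H^1\cap W^{1,q}),\qquad u\in L^\infty L^2_{\rm loc},\qquad \sqrt t\,u_t\in L^2L^2_{\rm loc},\\
\sqrt\rho\,u,\ \nabla u,\ \nabla d,\ \nabla^2d,\ \sqrt t\,\nabla^2u,\ \sqrt t\,\nabla^3d\in L^\infty L^2,\\
\sqrt\rho\,\dot u,\ \nabla^2u,\ \nabla^3d\in L^2L^2,\qquad \nabla u\in L^{(q+1)/q}W^{1,q},\qquad\sqrt t\,\nabla u\in L^2W^{1,q}.
\end{gathered}\tag{1.2}
$$

If $d_0$ is planar, that is $d_{0,3}=0$, then so is $d$. If $d_0$ has a limit at infinity, then $d(t)$ has the same limit.

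The following points are new.

1. In all four settings of [LW1], $\beta>4/3$ is replaced by $\beta\ge1$. This settles the problem posed there and includes the endpoint.
2. The laws $\lambda=\rho/\log^a(e+\rho)$, $0<a<1/8$, are allowed for all data. For constant $d$, this goes beyond the existence theorems of [FJLL, FHL, LLY].
3. The closed hemisphere covers both planar directors and the angle condition. No spatial weight is needed on $u_0$ or $d_0$, and none on $\rho_0$ if $\tilde\rho>0$.

We do not treat a fixed power $\beta<1$, and we do not claim that $1/8$ is optimal. Our bounds may depend on the length of the time interval.

### The idea

Let $R$ bound the density, and let $G$ be the effective viscous flux. The known estimates control $\int\|G\|_\infty dt$ by $R\log R$ times the dissipated energy. Raising the density from $R/2$ to $R$ therefore costs energy at least of order $\lambda(R)/(R\log R)$. For $\lambda=\rho$ these costs are not summable over dyadic $R$, which excludes blow-up. For $\lambda=\rho/\log^a\rho$ they are summable for every $a>0$.

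We estimate instead the *signed* integral of $G$ along a path. On short time intervals it is controlled by an increment of the Lagrangian velocity. In the presence of bulk viscosity, the Lagrangian motion resembles the gradient flow of a convex functional. For such flows the square of the velocity increment is, on average, bounded by the dissipation. Section 4 makes this precise and gains a power of $\log R$.

## 2. Basic estimates

In Sections 2–5, $(\rho,u,d)$ is a smooth solution with $\rho>0$ and $d_3\ge0$. It is defined on a square torus of integer side at least $8$, for $0\le t<T_*\le T$. Implicit constants depend on $\mu,\gamma,\lambda,\tilde\rho,q,b,T$, on bounds for the norms of the data in the Theorem and, if $\tilde\rho=0$, on a lower bound for the mass. They do not depend on the side of the torus, on $T_*$, or on $\inf\rho$. If $\tilde\rho>0$, we take the side large in terms of these constants.

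Put $\nabla^\perp=(-\partial_2,\partial_1)$, $\rho_*=2\tilde\rho+2$, and

$$
\begin{gathered}
\theta=\operatorname{div}u,\quad\omega=\nabla^\perp\!\cdot u,\quad \nu=2\mu+\lambda(\rho),\quad p=\rho^\gamma-\tilde\rho^\gamma,\quad G=\nu\theta-p,\\
\tau=\Delta d+|\nabla d|^2d,\quad M=\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I,\quad f=-\operatorname{div}M,\quad \Lambda(\rho)=\int_{\rho_*}^\rho\frac{\nu(z)}z\,dz .
\end{gathered}
$$

Then

$$
\rho\dot u=\nabla G+\mu\nabla^\perp\omega+f,\qquad D_t\Lambda=-\nu\theta=-G-p,\qquad \dot d=\tau. \tag{2.1}
$$

By (H), $\nu\lesssim1+\rho^\kappa$ and $\nu\lesssim1+\Lambda_+$. Also $\Lambda(\rho)-\Lambda(\rho/2)\gtrsim\rho/\log^a\rho$ for $\rho\ge2$.

We use two classical inequalities. The first is the Jacobian estimate [CLMS]:

$$
\Big|\int g\det(\nabla v,\nabla w)\Big|\lesssim\|\nabla g\|_2\|\nabla v\|_2\|\nabla w\|_2. \tag{2.2}
$$

The second is the commutator estimate [CRW]: if $\mathcal T$ is a Calderón–Zygmund operator and $1<k<\infty$, then $\|[v,\mathcal T]g\|_k\lesssim\|v\|_{BMO}\|g\|_k\lesssim\|\nabla v\|_2\|g\|_k$. Both hold uniformly in the side of the torus.

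For $0<r\le1$, let $S_r$ be convolution with a standard radial mollifier supported in $B_r$. Let $K_r=\nabla(1-S_r)\frac1{2\pi}\log|y|$. This kernel is supported in $B_r$, satisfies $|K_r|\lesssim|y|^{-1}$, and gives $g-S_rg=K_r*\nabla g$. Since $K_r$ is a gradient,

$$
G-S_rG=K_r*(\rho\dot u-f). \tag{2.3}
$$

For $r\le r'\le1$,

$$
\|K_{r'}-K_r\|_2^2\lesssim\log(er'/r),\qquad|\nabla(K_{r'}-K_r)(y)|\lesssim(r+|y|)^{-2}. \tag{2.4}
$$

Let $\Pi(\rho)=(p-\gamma\tilde\rho^{\gamma-1}(\rho-\tilde\rho))/(\gamma-1)$ and

$$
D=1+\int(\nu\theta^2+\mu\omega^2+|\nabla^2d|^2).
$$

**Lemma 1.** We have $\sup_t\int(\rho|u|^2+\Pi(\rho))+\int_0^{T_*}D\,dt\lesssim1$, and $\sup_t\|\nabla d\|_k\lesssim_k1$ for $2\le k<\infty$.

*Proof.* The energy identity is

$$
\frac d{dt}\int\Big(\tfrac12\rho|u|^2+\Pi+\tfrac12|\nabla d|^2\Big)+\int(\nu\theta^2+\mu\omega^2+|\tau|^2)=0.
$$

Since $\|\nabla^2d\|_2^2=\|\tau\|_2^2+\|\nabla d\|_4^4$, the first claim follows if we show that $\|\nabla d\|_4^4\lesssim1+\|\tau\|_2^2$ for hemisphere-valued maps of bounded energy. This is a variant of the rigidity theorem of [LLZ].

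Suppose it fails along a sequence. Rescale so that $\|\nabla d\|_4=1$. Then the sides of the tori tend to infinity, $\tau\to0$ in $L^2$, and $\nabla d$ is bounded in $H^1$. Summing the Sobolev inequality over squares $Q$ of size about one gives

$$
1\lesssim\sup_Q\|\nabla d\|_{L^4(Q)}^2\,\|\nabla d\|_{H^1}^2 .
$$

After translation, a subsequence therefore converges in $W^{1,4}_{\rm loc}$ to a nonconstant finite-energy harmonic map on $\mathbb R^2$ with $d_3\ge0$. The function $d_3$ is bounded and superharmonic, hence constant, and its equation forces $d_3=0$. Now $d_1\nabla d_2-d_2\nabla d_1$ is an $L^2$ field with zero divergence and curl, so it vanishes. Its length is $|\nabla d|$, a contradiction.

For the second claim, follow [LW1] and test the equation for $\nabla d$ with $|\nabla d|^{k-2}\nabla d$. With $z=|\nabla d|^{k/2}$, and using $d\cdot\partial_id=0$,

$$
\frac d{dt}\|z\|_2^2+c\|\nabla z\|_2^2\lesssim\int(|\nabla u|+|\nabla d|^2)z^2\lesssim D^{1/2}\|z\|_2\|z\|_{H^1}.
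$$

Young's and Gronwall's inequalities finish the proof. ∎

**Lemma 2.** Let $\|v\|_*=\|\sqrt\rho\,v\|_2+\|\nabla v\|_2$. Uniformly in $k\ge2$,

$$
\Big(\int\min(\rho,1)|v|^k\Big)^{1/k}\lesssim\sqrt k\,\|v\|_* .
$$

Also $\|v\|_{L^2(B)}\lesssim_B\|v\|_*$ for every fixed ball $B$.

*Proof.* If $\tilde\rho>0$, the set $\{\rho<\tilde\rho/2\}$ has bounded measure, so $\|v\|_2\lesssim\|\sqrt\rho\,v\|_2+\|v\|_4$. On a large torus, Ladyzhenskaya's inequality gives $\|v\|_{H^1}\lesssim\|v\|_*$. Now use $\|v\|_k\lesssim\sqrt k\|v\|_{H^1}$.

If $\tilde\rho=0$, let $|x|$ denote the distance to $0$. The moment $\int\rho(1+|x|)^b$ stays bounded, since its derivative is at most $\int\rho|u|\lesssim1$. Hence some unit square $Q_0$ at bounded distance from $0$ carries mass $\gtrsim1$. As $\|\rho\|_\gamma\lesssim1$, the Poincaré inequality shows that the mean $v_{Q_0}$ is $O(\|v\|_*)$. For any unit square $Q$ with centre $x_Q$, we have the standard bounds

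$$
|v_Q-v_{Q_0}|\lesssim\log^{1/2}(2+|x_Q|)\,\|\nabla v\|_2,\qquad\|v-v_Q\|_{L^k(Q)}\lesssim\sqrt k\,\|\nabla v\|_{L^2(Q)} .
$$

Sum over $Q$, using the moment bound and $\log^{k/2}(2+|x|)\le(Ck)^{k/2}(1+|x|)^b$. ∎

**Convention.** From now on $R\ge R_0$, where $R_0$ is a sufficiently large constant, and $L=\log R$. We consider only times $t$ such that $\rho\le R$ on $[0,t]$. Implicit constants do not depend on $R$.

The next lemma is the argument of [VK], with the logarithmic refinement of [FJLL, LLY] and a localized kernel.

**Lemma 3.** Let $h=\rho\mathbf 1_{\{\rho>\rho_*\}}$. For every $m\ge3$, $\int h^m\le\exp(C_mL^{5/8})$.

*Proof.* By Lemma 1, $\|h\|_1\lesssim1$. For fixed $k\ge2$, Hölder's inequality gives

$$
\int h^k|u|^k\le\Big(\int h^k\Big)^{1-1/L}\Big(R^k\int\min(\rho,1)|u|^{kL}\Big)^{1/L}.
$$

So Lemma 2 yields $\|\rho u\|_k\lesssim(LD)^{1/2}(1+\|h\|_k)$.

Let $\psi=K_1*(\rho u)$, and let $\mathcal T_{ij}$ be the Calderón–Zygmund operator $\partial_i\partial_j\Delta^{-1}(1-S_1)$. By (2.1) and (2.3),

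$$
D_t(\Lambda+\psi)=-p-S_1G+\Psi,\qquad\Psi=[u_j,\mathcal T_{ij}](\rho u_i)-\mathcal T_{ij}M_{ij}.
$$

The commutator estimate and Lemma 1 give $\|\Psi\|_k\lesssim L^{1/2}D(1+\|h\|_k)$. Set

$$
g=(\Lambda+\psi-1)_+,\qquad \mathcal M=1+\int\rho g^m,\qquad A=1+\int\rho\Lambda_+^m .
$$

By (H), $\|h\|_m^m\lesssim A$ and $\|h\|_{m+1}^{m+1}\lesssim L^{am}A$. The Young and Hardy–Littlewood–Sobolev inequalities give

$$
\|\psi\|_{2m}\lesssim1+\|hu\|_{2m/(m+1)}\lesssim1+\|h\|_m^{1/2}.
$$

Thus $\int h|\psi|^m\le\|h\|_2\|\psi\|_{2m}^m\lesssim A^{1/m+1/2}$. Since $\Lambda_+\le g+1+|\psi|$ and $m\ge3$, it follows that $A\lesssim\mathcal M$.

The functions $\rho u$ and $\psi$ are bounded in $L^1+L^2$. Hence the set $\{g>0\}\subset\{\rho>\rho_*\}\cup\{\psi>1\}$ carries bounded mass. Moreover,

$$
-p-S_1G\lesssim1+D^{1/2}\sup_x\Big(\int_{B(x,1)}\nu\Big)^{1/2}\lesssim DA^{1/m},
$$

$$
\Big(\int\rho|\Psi|^m\Big)^{1/m}\lesssim\|\Psi\|_m+\|h\|_{m+1}^{1/m}\|\Psi\|_{m+1}\lesssim L^{1/2+a}DA^{1/m}.
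$$

Testing with $\rho g^{m-1}$ gives $\mathcal M'\lesssim L^{1/2+a}D\mathcal M$. Since $\mathcal M(0)\lesssim1$, the lemma follows. ∎

Put $F=R^{\gamma-1}/L$. By Lemmas 1 and 3, if $R_0$ is large then

$$
\|p\|_2^2+\|p\|_4^4\le F^{1/2},\qquad\sup_x\int_{B(x,1)}\nu\le R. \tag{2.5}
$$

## 3. Estimates for the flux

Define

$$
Y=F+\int\Big(\frac{G^2}\nu+\mu\omega^2+|\nabla^2d|^2-2M:\nabla u\Big),\qquad Z=Y+\int\big(\rho|\dot u|^2+|\nabla^3d|^2\big).
$$

By (2.5) and $\|M\|_2\lesssim1$, we have $Y\approx F+D$. Interpolation and Lemma 1 give

$$
\begin{gathered}
\|\nabla d\|_\infty^2+\|\nabla^2d\|_2^2\lesssim\|\nabla^3d\|_2,\qquad\|\nabla^2d\|_4^4\lesssim DZ,\\
\|\nabla M\|_2^2+\|\nabla\tau\|_2^2\lesssim Z,\qquad\|\nabla f\|_2^2\lesssim Z^{3/2}.
\end{gathered}\tag{3.1}
$$

Hence (2.1) gives $\|\nabla G\|_2^2+\|\nabla\omega\|_2^2\lesssim RZ$.

For $0<r\le1$, write $r^+=\min(1,R^\kappa r)$. Then

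$$
\|S_rG-S_{r^+}G\|_\infty\lesssim(RLZ)^{1/2},\qquad\|S_{r^+}G\|_\infty\lesssim Y^{1/2}/r+(RY)^{1/2}. \tag{3.2}
$$

The first bound follows from (2.4). For the second, use $\|G\|_2^2\lesssim R^\kappa Y$ if $r^+<1$, and use (2.5) if $r^+=1$.

Take $r^2=Y/(RZ)$. Then $\|S_rG\|_\infty^2\lesssim RLZ$ and $\|G-S_rG\|_4^4\lesssim r^2\|\nabla G\|_2^4\lesssim RYZ$. Pointwise, $G^4\lesssim(G-S_rG)^4+\|S_rG\|_\infty^2G^2$. Together with (2.5), $\|\omega\|_4^4\lesssim RYZ$ and the div–curl estimate, this gives

$$
\int\Big(\frac{G^4}\nu+\nu\theta^4+|\nabla u|^4+p^4\Big)\lesssim RLYZ. \tag{3.3}
$$

Let $\zeta=D_t\nabla d$, so that $\zeta_i=\partial_i\tau-\partial_iu\cdot\nabla d$. By (3.1), $\|\zeta\|_2^2\lesssim Z+Y^2$ and $\|\nabla^3d\|_2^2\lesssim\|\zeta\|_2^2+Y^2$. By (2.2), $|\int G\det\nabla u|\lesssim(RZ)^{1/2}Y$. So for a large constant $C_1$,

$$
\widehat Z:=\int\big(\rho|\dot u|^2+|\zeta|^2-4G\det\nabla u\big)+C_1RY^2\approx Z+RY^2 .
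$$

The following estimates are of the type used in [Ho, HL, FJLL]. The Jacobian term in $\widehat Z$ avoids a loss of $\sup\nu$ in (3.5), which Section 4 could not afford.

**Lemma 4.**

$$
Y'+cZ\lesssim RL\,DY, \tag{3.4}
$$

$$
\widehat Z'+c\|\nabla\dot u\|_2^2\lesssim(RLY+Z/Y)\,\widehat Z. \tag{3.5}
$$

*Proof.* The coefficient $\chi=1+\rho\nu'/\nu$ is bounded by (H), and

$$
\operatorname{div}\dot u=\frac{\dot G}\nu+\chi\theta^2-\frac{\gamma\rho^\gamma\theta}\nu-2\det\nabla u,\qquad\operatorname{curl}\dot u=\dot\omega+\theta\omega. \tag{3.6}
$$

Testing the momentum equation with $\dot u$ gives

$$
\begin{aligned}
\frac12\frac d{dt}\int\Big(\frac{G^2}\nu+\mu\omega^2\Big)+\int\rho|\dot u|^2={}&\int\theta\Big(\frac{\chi G^2}{2\nu}-\chi G\theta+\frac{\gamma\rho^\gamma G}\nu-\frac\mu2\omega^2\Big)\\
&+2\int G\det\nabla u+\int M:\nabla\dot u .
\end{aligned}
$$

The first two terms on the right are $O((D\cdot RLYZ)^{1/2})$, by $\int\nu\theta^2\le D$, (3.3) and (2.2). The last term equals

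$$
\frac d{dt}\int M:\nabla u+O\Big(\int|\nabla d||\nabla\tau||\nabla u|+|\nabla d|^2|\nabla u|^2\Big).
$$

Testing the equation for $\nabla d$ with $-\Delta\nabla d$, and integrating the transport term by parts, gives

$$
\frac12\frac d{dt}\|\nabla^2d\|_2^2+\|\nabla^3d\|_2^2\lesssim\int|\nabla u||\nabla^2d|^2+\big(|\nabla u|+|\nabla^2d|+|\nabla d|^2\big)|\nabla d||\nabla^3d| .
$$

By (3.1), all the error terms involving $d$ are $O(D^{1/2}Z^{3/4}+DZ^{1/2})$. Young's inequality proves (3.4).

For (3.5), apply $\partial_t+\operatorname{div}(u\,\cdot)$ to the momentum equation in (2.1) and test with $\dot u$. This operator sends $\partial_jg$ to $\partial_j\dot g+(\theta\partial_jg-\partial_ju\cdot\nabla g)$. The bracket is a Jacobian of $g$ and a component of $u$. So (2.2) gives

$$
\frac12\frac d{dt}\int\rho|\dot u|^2=-\int\dot G\operatorname{div}\dot u-\mu\int\dot\omega\operatorname{curl}\dot u+\int\dot M:\nabla\dot u+O\big((RYZ)^{1/2}\|\nabla\dot u\|_2\big).
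$$

The same operator sends $\det\nabla u$ to $\det(\nabla\dot u_1,\nabla u_2)+\det(\nabla u_1,\nabla\dot u_2)$. Hence

$$
\int\dot G\det\nabla u=\frac d{dt}\int G\det\nabla u+O\big((RYZ)^{1/2}\|\nabla\dot u\|_2\big).
$$

By (3.6) and (3.3), $\|\nabla\dot u\|_2^2\lesssim\int\dot G^2/\nu+\|\operatorname{curl}\dot u\|_2^2+RLYZ$. Also $\|\dot M\|_2^2\lesssim\|\nabla d\|_\infty^2\|\zeta\|_2^2\lesssim Z^{1/2}\widehat Z$. Inserting (3.6) and using (3.3) once more, we obtain

$$
\frac d{dt}\int\big(\rho|\dot u|^2-4G\det\nabla u\big)+c\|\nabla\dot u\|_2^2\lesssim(RLY+Z^{1/2})\widehat Z. \tag{3.7}
$$

For the director, direct differentiation gives

$$
\begin{aligned}
\dot\zeta&=\nabla\dot\tau+O\big(|\nabla u||\zeta|+|\nabla u|^2|\nabla d|+|\nabla\dot u||\nabla d|\big),\\
\dot\tau&=\operatorname{div}\zeta+O\big(|\nabla u||\nabla^2d|+|\nabla d||\zeta|+|\nabla d|^2|\nabla^2d|\big),\\
\operatorname{curl}\zeta&=O\big(|\nabla u||\nabla^2d|\big).
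\end{aligned}
$$

Test the first equation with $\zeta$. Use (3.1), (3.3) and $\int|\nabla u||\zeta|^2\lesssim Y^{1/2}\|\zeta\|_2\|\zeta\|_{H^1}$. For any $\eta>0$, this yields

$$
\frac d{dt}\|\zeta\|_2^2+c\|\nabla\zeta\|_2^2\le\eta\|\nabla\dot u\|_2^2+C_\eta(RLY+Z^{1/2})\widehat Z .
$$

Add this to (3.7). Finally, $(RY^2)'\lesssim RLY\widehat Z$ by (3.4), and $Z^{1/2}\le Y+Z/Y$. This proves (3.5). ∎

We measure time intervals by the integral of

$$
N=RLY+\frac ZY+\frac{\|\nabla\dot u\|_2^2+|\widehat Z'|}{\widehat Z}.
$$

Note that $N\gtrsim R^\gamma$ and $RL\widehat Z\lesssim N^2$. Divide (3.4) by $Y$ and (3.5) by $\widehat Z$, and integrate. The total decrease of $\log\widehat Z\ge0$ is at most its initial value plus its total increase. Therefore

$$
\int_s^tN\lesssim\log\widehat Z(s)+RL\int_s^tY. \tag{3.8}
$$

**Lemma 5.** At each time there is a function $w\ge|\nabla G|$ with $\|w\|_2^2\lesssim R\widehat Z$ such that

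$$
|G-S_rG|(x)\lesssim\log^{1/2}(e+r^2RN)\,\|w\|_{L^2(B(x,r))}\qquad(0<r\le1). \tag{3.9}
$$

Moreover, $\|G\|_\infty+\|\theta\|_\infty\lesssim N$.

*Proof.* For $r_0\le r$ and any $v$, we claim that

$$
\int_{B_r}\frac{\rho|v|}{|y|}\,dy\lesssim\big(R\log(er/r_0)\big)^{1/2}\|\sqrt\rho\,v\|_{L^2(B_r)}+Rr_0\|\nabla v\|_{L^2(B_r)}. \tag{3.10}
$$

Outside $B_{r_0}$ this is the Cauchy–Schwarz inequality. On $B_{r_0}$, let $\bar v$ be the mean of $v$ and let $m$ be the mass. The claim follows from

$$
\int_{B_{r_0}}\frac{|v-\bar v|}{|y|}\lesssim r_0\|\nabla v\|_2,\qquad\int_{B_{r_0}}\frac\rho{|y|}\lesssim(Rm)^{1/2},\qquad m^{1/2}|\bar v|\lesssim\|\sqrt\rho\,v\|_2+R^{1/2}r_0\|\nabla v\|_2,
$$

where the norms are taken on $B_{r_0}$.

In (2.3), apply (3.10) to $\dot u$, and apply it to $f$ with $\rho$ and $R$ replaced by $1$. In both cases take $r_0=\min(r,(RN)^{-1/2})$. This gives (3.9) with

$$
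w^2=R\rho|\dot u|^2+|f|^2+|\nabla G|^2+\frac{R^2|\nabla\dot u|^2+|\nabla f|^2}{RN}.
$$

The bound on $\|w\|_2$ follows from (3.1) and the definition of $N$. Taking $r=(RN)^{-1/2}$ in (3.2) and (3.9) gives $\|G\|_\infty\lesssim N$. Finally, $|p|\le R^\gamma\lesssim N$. ∎

## 4. The signed integral of the flux

Let $X(t,y)$ be the flow of $u$, and set

$$
\Phi(s,t)=\sup_y\Big|\int_s^tG(t',X(t',y))\,dt'\Big|.
$$

This quantity is subadditive over adjacent intervals, and $\Phi(s,t)\lesssim\int_s^tN$ by Lemma 5. The following improvement is the main estimate of the paper.

**Proposition 6.** For every $\alpha<1/8$,

$$
\Phi(s,t)\lesssim_\alpha L^{-\alpha}\int_s^tN+L^{1/2}.
$$

We first treat short intervals. Put $\ell=(\log L)^{1/2}$ and $\varepsilon=\ell L^{-1/4}$.

**Lemma 7.** Let $I$ be an interval with $n:=\int_IN\in[1,L^{1/2}]$.

(a) If $s$ is the left endpoint of $I$, there is a time $t$ in the second half of $I$ with $\Phi(s,t)\lesssim n^{1/2}+n\varepsilon^{1/2}$.

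(b) For all $s<t$ in $I$, $\ \Phi(s,t)\lesssim n^{1/2}+n\varepsilon+\big(n|I|N(s)\big)^{1/2}$.

*Proof.* Let $\mathcal H=L^2(\rho(0,y)\,dy)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|_{\mathcal H}$. Let $U(t)=u(t,X(t,\cdot))$, so that $|U'|_{\mathcal H}^2\le Z$. Set

$$
\delta=\frac n{RL},\qquad r=(\delta|I|)^{1/2}.
$$

Since $|I|\lesssim nR^{-\gamma}$, the length $\ell r$ is small. By the definition of $N$,

$$
\int_IY\le\delta,\qquad\int_IY^{1/2}\le r,\qquad\int_I(RZ)^{1/2}\le nL^{-1/2}. \tag{4.1}
$$

Also $\frac12\frac d{dt}|U|_{\mathcal H}^2=\int(-G\theta-\mu\omega^2+M:\nabla u)=O(Y)$. So for $s,t\in I$,

$$
|U(t)|_{\mathcal H}^2-|U(s)|_{\mathcal H}^2=O(\delta). \tag{4.2}
$$

*Step 1: small scales.* Let $v=S_ru$. Then

$$
\int_I\|\nabla v\|_\infty\lesssim1,\qquad\int_I\|\nabla v\|_2\lesssim r,\qquad\int_I\|u-v\|_\infty\lesssim\ell r. \tag{4.3}
$$

The first two bounds follow from (4.1). For the third, split $u-v$ at the scale $r/n$. Morrey's inequality and (2.4) give

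$$
\|u-v\|_\infty\lesssim(r/n)^{1/2}\|\nabla u\|_4+\ell Y^{1/2}.
$$

By (3.3), $\|\nabla u\|_4\lesssim Y^{1/4}N^{1/2}$, and the integral of the latter is at most $(rn)^{1/2}$.

Next let $z=(RL\widehat Z)^{1/2}\lesssim N$. Since $|z'|/z\le N$, we have $z\le e^n\min_Iz\lesssim ne^n/|I|$ on $I$. Hence

$$
z\log^{1/2}(e+|I|N)\lesssim z\big(n^{1/2}+\log^{1/2}(e+N/z)\big)\lesssim n^{1/2}N .
$$

Put $\tilde w=w\log^{1/2}(e+|I|N)$. If $\varrho\lesssim\ell r$, then $\varrho^2R\le|I|$. So Lemma 5 gives

$$
|G-S_\varrho G|(x)\lesssim\|\tilde w\|_{L^2(B(x,\varrho))},\qquad|\nabla G|\le\tilde w,\qquad\|\tilde w\|_2\lesssim(n/L)^{1/2}N\le L^{-1/4}N. \tag{4.4}
$$

*Step 2: reduction to the velocity increment.* We show that, for $s<t$ in $I$,

$$
\Phi(s,t)\lesssim(RL)^{1/2}|U(t)-U(s)|_{\mathcal H}+n\varepsilon+1. \tag{4.5}
$$

Let $k=K_{r^+}-K_r$, so that $\|k\|_2\lesssim L^{1/2}$. By (2.3),

$$
G=k*(\rho\dot u)+(G-S_rG)+S_{r^+}G-k*f .
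$$

The last three terms are $O(n\varepsilon+1)$ in $L^1(I;L^\infty)$, by (4.4), (3.2), (3.1) and (4.1).

Along a particle path $x(t')$, the first term equals $\langle U',\Xi\rangle$, where $\Xi(t',y)=k(x(t')-X(t',y))$. We have $|\Xi|_{\mathcal H}\lesssim(RL)^{1/2}$. Since $\|\nabla v\|_4\lesssim(Y/r)^{1/2}$,

$$
|u(x)-u(x')|\lesssim\|u-v\|_\infty+(|x-x'|/r)^{1/2}Y^{1/2}.
$$

With (2.4), this gives $|\Xi'|_{\mathcal H}\lesssim R^{1/2}r^{-1}(\|u-v\|_\infty+Y^{1/2})$. Hence $\int_I|\Xi'|_{\mathcal H}\lesssim R^{1/2}\ell$, and

$$
\int_s^t\langle U',\Xi\rangle=\langle U(t)-U(s),\Xi(s)\rangle+O\Big(\ell\int_I(RZ)^{1/2}\Big).
$$

This proves (4.5).

*Step 3: testing with the velocity at another time.* Fix $t_*\in I$. A subscript $*$ on $u$, $\theta$ or $Y$ denotes the value at $t_*$. Let $X_{t'}$ and $\bar X_{t'}$ be the flows of $u$ and $v$ that equal the identity at $t_*$. For $s<t$ in $I$, put

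$$
\varphi(x)=-\int_s^tG(t',X_{t'}(x))\,dt' .
$$

We claim that

$$
\langle U(t)-U(s),U(t_*)\rangle=\int\varphi\,\theta_*\,dx+O\big(rY_*^{1/2}(1+n\varepsilon)\big). \tag{4.6}
$$

By (4.3), the maps $\bar X_{t'}$ are uniformly bi-Lipschitz. The displacement $\xi=\bar X_{t'}-\mathrm{id}$ satisfies $\|\nabla\xi\|_2\lesssim r$, and $\|X_{t'}-\bar X_{t'}\|_\infty\le\varrho:=C\ell r$.

Let $V(t')=u_*\circ\bar X_{t'}^{-1}$. Then $\|\nabla V\|_2\lesssim Y_*^{1/2}$ and $\dot V=(u-v)\cdot\nabla V$. So $V(t',X(t',\cdot))$ differs from $U(t_*)$ by $O(R^{1/2}\ell rY_*^{1/2})$ in $\mathcal H$. Testing the momentum equation at time $t'$ with $V$ therefore gives

$$
\langle U'(t'),U(t_*)\rangle=-\int G\operatorname{div}V+O\Big(Y_*^{1/2}\big(Y^{1/2}+\ell r(RZ)^{1/2}\big)\Big).
$$

By a change of variables,

$$
\int G\operatorname{div}V=\int(G\circ\bar X_{t'})\big(\theta_*+\det(\nabla u_{*1},\nabla\xi_2)+\det(\nabla\xi_1,\nabla u_{*2})\big).
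$$

By (2.2), the two Jacobians contribute $O((RZ)^{1/2}rY_*^{1/2})$.

It remains to replace $\bar X_{t'}$ by $X_{t'}$. Splitting $G$ at the scale $\varrho$ and using (4.4), we get

$$
|G(X_{t'}(x))-G(\bar X_{t'}(x))|\lesssim\|\tilde w\|_{L^2(B(\bar X_{t'}(x),2\varrho))}.
$$

By Fubini's theorem, the $L^2_x$ norm of the right side is $\lesssim\varrho\|\tilde w\|_2\lesssim r\varepsilon N$. Integrating in $t'$ and using (4.1) proves (4.6).

By (2.1), $\varphi=[\Lambda]+\int_s^tp\circ X_{t'}\,dt'$, where $[\Lambda]$ is the increment of $\Lambda(\rho)$ along the path from time $s$ to time $t$. By Lemma 5, $\det\nabla X_{t'}\ge e^{-Cn}$. Since $n\le L^{1/2}$, (2.5) gives $\|p\circ X_{t'}\|_2\le e^{Cn}F^{1/4}\lesssim Y^{1/2}$. Thus

$$
\|\varphi-[\Lambda]\|_2\lesssim r. \tag{4.7}
$$

*Step 4: proof of (a).* Take $t_*=t$, and use the identity

$$
|U(t)-U(s)|_{\mathcal H}^2=|U(s)|_{\mathcal H}^2-|U(t)|_{\mathcal H}^2+2\langle U(t)-U(s),U(t)\rangle .
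$$

By (4.2), (4.6) and (4.7),

$$
|U(t)-U(s)|_{\mathcal H}^2\le2\int[\Lambda]\,\theta(t)\,dx+C\delta+CrY(t)^{1/2}(1+n\varepsilon). \tag{4.8}
$$

Write $\rho^t(y)=\rho(t,X(t,y))$. Since $D_t(1/\rho)=\theta/\rho$,

$$
\int[\Lambda]\,\theta(t)\,dx=-\mathcal B'(t),\qquad\mathcal B(t)=\int\rho^0(y)\int_{\rho^s(y)}^{\rho^t(y)}\frac{\Lambda(z)-\Lambda(\rho^s(y))}{z^2}\,dz\,dy .
$$

As $\Lambda$ is increasing, $\mathcal B\ge0=\mathcal B(s)$. So the first term on the right of (4.8) has a nonpositive integral over $t\in I$. Averaging (4.8), and using (4.1) and $r^2/|I|=\delta$, we find

$$
\frac{RL}{|I|}\int_I|U(t)-U(s)|_{\mathcal H}^2\,dt\lesssim n+n^2\varepsilon .
$$

Choose $t$ in the second half of $I$ where the integrand is at most twice its average over $I$. Then (4.5) gives (a).

*Step 5: proof of (b).* Take $t_*=s$. By (H), $\log(\rho\nu)$ is a Lipschitz function of $\Lambda$. Along a path, $\rho\nu$ therefore stays comparable to its value at time $s$ until $\Lambda$ has changed by $1$. Since $D_t\Lambda=-\nu\theta$, on each path

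$$
\frac{\min(1,|[\Lambda]|)}{(\rho\nu)^{1/2}(s)}\lesssim\int_s^t(\nu/\rho)^{1/2}|\theta|\,dt' .
$$

Take norms in $\mathcal H$. Minkowski's inequality and (4.1) give $\int\min(1,[\Lambda]^2)/\nu(s)\,dx\lesssim r^2$. By (4.7), the same bound holds with $\varphi$ in place of $[\Lambda]$.

Write $\Phi=\Phi(s,t)$. Since $|\varphi|\le(1+\Phi)\min(1,|\varphi|)$, we obtain

$$
\Big|\int\varphi\,\theta(s)\,dx\Big|\lesssim(1+\Phi)\,rY(s)^{1/2}.
$$

Put $E=(n|I|N(s))^{1/2}$, so that $RL\,rY(s)^{1/2}\le E$. The identity

$$
|U(t)-U(s)|_{\mathcal H}^2=|U(t)|_{\mathcal H}^2-|U(s)|_{\mathcal H}^2-2\langle U(t)-U(s),U(s)\rangle,
$$

together with (4.2), (4.5) and (4.6), yields

$$
\Phi^2\lesssim n+(n\varepsilon)^2+E(1+\Phi+n\varepsilon).
$$

Young's inequality gives (b). ∎

**Proof of Proposition 6.** Fix an integer $J$ with $\alpha<\frac18-\frac1{4J}$. If $\int_s^tN\le L^{1/2}$, use Lemma 5. Otherwise we find $s'\in(s,t]$ such that

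$$
\int_s^{s'}N\ge L^{1/4},\qquad\Phi(s,s')\lesssim L^{-\alpha}\int_s^{s'}N. \tag{4.9}
$$

Repeating this finitely many times proves the proposition.

Define $T_1,T_2$ by $\int_s^{s+T_1}N=L^{1/4}$ and $\int_s^{s+T_2}N=L^{1/2}$.

*Case $T_2\le2^JT_1$.* Take $s'=s+T_2$, and choose $\sigma\in[s,s+T_1]$ with $N(\sigma)\le L^{1/4}/T_1$. Use Lemma 5 for $\Phi(s,\sigma)$, and Lemma 7(b) with $I=[s,s']$ for $\Phi(\sigma,s')$. This gives

$$
\Phi(s,s')\lesssim L^{1/4}+L^{1/2}\varepsilon+L^{3/8}\lesssim L^{-1/8}\int_s^{s'}N .
$$

*Case $T_2>2^JT_1$.* The numbers $n_k=\int_s^{s+2^kT_1}N$, for $0\le k\le J$, lie in $[L^{1/4},L^{1/2}]$. So $n_{k+1}\le L^{1/(4J)}n_k$ for some $k<J$. Lemma 7(a) on $[s,s+2^{k+1}T_1]$ provides $s'$ with $\int_s^{s'}N\ge n_k$ and

$$
\Phi(s,s')\lesssim n_{k+1}\big(L^{-1/8}+\varepsilon^{1/2}\big)\lesssim L^{-\alpha}n_k .
$$

In both cases (4.9) holds. ∎

## 5. The density bound

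We first record what follows from a bound on $\rho$.

**Lemma 8.** As long as $\rho\le R$, the norms in (1.2) are bounded by a constant $C(R)$. Moreover, $\int_0^t\|G\|_\infty\le C(R)\,t^{1/(q+1)}$.

*Proof.* In this proof, constants may depend on $R$. Lemmas 1 and 4 and Gronwall's inequality give

$$
\sup_t\,(Y+t\widehat Z)+\int\big(Z+t\|\nabla\dot u\|_2^2\big)\,dt\lesssim1 .
$$

Fix $\vartheta\in(\frac2{q+1},\frac2q)$ and put $\Gamma=1+\|\nabla G\|_q+\|\nabla\omega\|_q$. By (2.1), Hölder's inequality and Lemma 2,

$$
\Gamma^2\lesssim Z^\vartheta\big(Z+\|\nabla\dot u\|_2^2\big)^{1-\vartheta}.
$$

Hence $\int t^{1-\vartheta}\Gamma^2dt\lesssim1$. So $\Gamma$ is bounded in $L^{(q+1)/q}$, and $\int_0^t\Gamma\lesssim t^{\vartheta/2}$. By interpolation,

$$
\|G\|_\infty+\|\theta\|_\infty+\|\omega\|_\infty\lesssim\Gamma^{q/(2q-2)},
$$

which proves the last assertion.

The continuity equation gives

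$$
D_t(\nu\nabla\rho)=-(\nabla u)^T\nu\nabla\rho-\rho\nabla G-(\nu\theta+\gamma\rho^\gamma)\nabla\rho .
$$

Therefore, for $k=2$ and $k=q$,

$$
\frac d{dt}\|\nu\nabla\rho\|_k\lesssim(1+\|\nabla u\|_\infty)\|\nu\nabla\rho\|_k+\|\nabla G\|_k. \tag{5.1}
$$

From $\theta=(G+p)/\nu$ we get $\|\nabla^2u\|_q\lesssim\Gamma(1+\|\nabla\rho\|_q)$. The Beale–Kato–Majda inequality

$$
\|\nabla u\|_\infty\lesssim1+\|\nabla u\|_2+(\|\theta\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)
$$

then gives $\|\nabla u\|_\infty\lesssim\Gamma\log(e+\|\nabla\rho\|_q)$. So (5.1) bounds $\|\nabla\rho\|_q$, and then $\|\nabla\rho\|_2$.

It follows that $\|\nabla u\|_{W^{1,q}}\lesssim\Gamma$ and $\|\nabla^2u\|_2\lesssim Z^{1/2}+\|\theta\|_{2q/(q-2)}\lesssim Z^{1/2}$. The local bounds on $u$ and $\sqrt t\,u_t$ follow from Lemma 2 applied to $u$ and $\dot u$. ∎

**Proposition 9.** $\sup_{t<T_*}\|\rho(t)\|_\infty\lesssim1$.

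*Proof.* We sum the costs of dyadic crossings as in [LLY]. Fix $j_0$ with $2^{j_0}\ge R_0+2\|\rho_0\|_\infty+4\tilde\rho$. For $j\ge j_0$, let $t_j$ be the first time at which $\max\rho=2^j$, if such a time exists. Take a path that reaches this value at $t_j$, and let $s_j<t_j$ be the last time at which its density is $2^{j-1}$. With $R=2^j$, (2.1) gives

$$
RL^{-a}+R^\gamma(t_j-s_j)\lesssim\Phi(s_j,t_j). \tag{5.2}
$$

In particular, $t_{j_0}\gtrsim1$ by Lemma 8. For $j>j_0$ we have $s_j\ge t_{j-1}$. Put

$$
\delta_j=\int_{t_{j-1}}^{t_j}D,\qquad Q_j=\sum_{j_0<i\le j}2^{i-j}\delta_i .
$$

By Lemma 1, $\sum_jQ_j\lesssim1$.

Let $\bar Y=\sup_{[0,t_j]}Y$, with $Y$ defined using $R=2^j$. Apply (3.4) with $2^{j_0}$ in place of $R$ on $[0,t_{j_0}]$, and with $2^i$ on each $[t_{i-1},t_i]$. Doubling $R$ changes $Y\approx F+D$ by a bounded factor. Hence

$$
\log\bar Y\lesssim j+\sum_{j_0<i\le j}2^i\,i\,\delta_i\lesssim L+RLQ_j .
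$$

For large $j$, the interval $[s_j-R^{-\gamma}/\bar Y,\,s_j]$ lies in $[0,t_j]$. On it, $RL\int Y\lesssim1$, and so $\int Z\lesssim\bar Y$ by (3.4). It therefore contains a time $\sigma$ with $\widehat Z(\sigma)\lesssim R^\gamma\bar Y^2$. Applying (3.8) from $\sigma$, and using $RLF=R^\gamma$, we get

$$
\int_{s_j}^{t_j}N\lesssim L+RLQ_j+R^\gamma(t_j-s_j).
$$

Now (5.2) and Proposition 6 with $\alpha=a$ give

$$
RL^{-a}+R^\gamma(t_j-s_j)\lesssim L+RL^{1-a}Q_j+L^{-a}R^\gamma(t_j-s_j).
$$

For $j$ larger than a fixed constant, the first and last terms on the right are absorbed by the left side. Thus $Q_j\gtrsim1/j$. Since $\sum Q_j\lesssim1$, only boundedly many levels can be reached. ∎

## 6. Proof of the Theorem

### Smooth periodic solutions

For smooth periodic data with $\inf\rho_0>0$, a unique local smooth solution exists by the classical theory of hyperbolic–parabolic systems [VH], applied to $(\rho,u,d,\nabla d)$. The maximum principle preserves $|d|=1$ and $d_3\ge0$.

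Suppose the maximal time $T_*$ is at most $T$. By Proposition 9 and Lemma 8, $\theta\in L^1L^\infty$, so $\rho$ stays bounded below. Near $T_*$, the norms $\|\rho\|_{W^{1,q}}$, $\|u\|_{H^2}$ and $\|d\|_{H^3}$ are bounded, and $u\in L^2W^{2,q}$. For any integer $k\ge3$, let $\mathcal E_k=1+\|(\rho,u,\nabla d)\|_{H^k}^2$. The usual energy estimate, with the product and commutator inequalities in $L^q\times L^{2q/(q-2)}$, gives

$$
\mathcal E_k'\le C(1+\|u\|_{W^{2,q}}^2)\,\mathcal E_k .
$$

So the solution continues past $T_*$, a contradiction. It therefore exists on $[0,T]$.

### Existence on $\mathbb R^2$ and $\mathbb T^2$

On $\mathbb R^2$ we approximate the data as follows.

- *Velocity.* The space $C_c^\infty$ is dense for the norm $\|\sqrt{\rho_0}\,v\|_2+\|\nabla v\|_2$. To see this, truncate the values of $v$, multiply by logarithmic cutoffs whose gradients tend to $0$ in $L^2$, and mollify. Choose $u_0^k\in C_c^\infty$ converging to $u_0$ in this norm.
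- *Director.* Stereographic projection turns $d_0$ into a map $z$ with values in the closed unit disc. Replace $z$ by $c_k+\eta(x/k)(z-c_k)$, where $\eta$ is a standard cutoff and $c_k$ is the mean of $z$ on $\{k<|x|<2k\}$. Then mollify and project back. By convexity of the disc and the Poincaré inequality, the maps $d_0^k$ take values in the hemisphere and have gradients bounded in $H^1$. They are constant near infinity and converge locally uniformly to $d_0$.
- *Density.* Cut off and mollify $\rho_0-\tilde\rho$, accurately enough that $\int|\rho_0^k-\rho_0||u_0^k|^2\to0$. Place the data on a torus with large side tending to infinity. Finally, add a sufficiently small positive constant to the density.

On $\mathbb T^2$ only mollification and the added constant are needed, and we regard the data as $8$-periodic.

For each $T$, the approximate solutions with $k$ large exist on $[0,T]$. They satisfy (1.2) uniformly, by Proposition 9 and Lemma 8. The equations bound $\rho_t$, $(\rho u)_t$ and $d_t$ in $L^2L^2_{\rm loc}$. By the Aubin–Lions lemma and a diagonal argument, a subsequence converges. The convergence holds in $C([0,T];L^2_{\rm loc})$ for $(\rho,\rho u,d)$, and in $L^2_{\rm loc}$ on $\{t>0\}$ for $(u,\nabla u,\nabla d)$. The limit solves (1.1), attains the data, and satisfies (1.2).

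### Uniqueness

We use Lagrangian coordinates, as in [DFP]. The hemisphere condition is not needed here. For a solution in the class (1.2), the flow $X$ is bi-Lipschitz. Put

$$
H=\nabla X,\quad J=\det H,\quad\mathsf A=JH^{-1}H^{-T},\quad U=u\circ X,\quad\mathsf d=d\circ X .
$$

Then $\rho\circ X=\rho_0/J$, and

$$
\rho_0U_t=\operatorname{div}(\Sigma\operatorname{cof}H),\qquad J\mathsf d_t=\operatorname{div}(\nabla\mathsf d\,\mathsf A)+(\nabla\mathsf d\,\mathsf A:\nabla\mathsf d)\,\mathsf d,
$$

where $\Sigma=\big(\mu\nabla u+((\mu+\lambda)\theta-p)I-M\big)\circ X$. By (1.2),

$$
\|\nabla d\|_\infty^2+\|\mathsf d_t\|_4^2\lesssim t^{-1/2},\qquad\|\mathsf d_t\|_2\lesssim1 .
$$

Take two solutions with the same data, and let $\delta$ denote differences. Let $g(t)$ be the sum of the two norms $\|\nabla u\|_\infty$. For a small $c>0$, put

$$
y=\|\sqrt{\rho_0}\,\delta U\|_2^2+c\int_0^t\|\nabla\delta U\|_2^2,\qquad z=\int J_1|\delta\mathsf d|^2,
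$$

where $J_1$ belongs to the first solution. Then $\|\delta H\|_2^2\lesssim ty$ and $z\lesssim t^2$.

The difference of the stresses $\Sigma\operatorname{cof}H$ is a uniformly coercive linear expression in $\nabla\delta U$, plus

$$
O\big((g+t^{-1/2})|\delta H|+t^{-1/4}|\nabla\delta\mathsf d|\big).
$$

The density of $C_c^\infty$ noted above allows us to test with $\delta U$. This gives

$$
y'\lesssim(1+tg^2)\,y+t^{-1/2}\|\nabla\delta\mathsf d\|_2^2 .
$$

Test the difference of the director equations with $\delta\mathsf d$, and use $\int|\delta J||\mathsf d_t||\delta\mathsf d|\lesssim t^{-1/4}\|\delta H\|_2\|\delta\mathsf d\|_{H^1}$. This gives

$$
z'+c\|\nabla\delta\mathsf d\|_2^2\lesssim(g+t^{-1/2})\,z+t^{-1/2}\|\delta H\|_2^2 .
$$

For a large constant $C_2$, the function $W=y+C_2t^{-1/2}z$ therefore satisfies

$$
W'\lesssim(tg^2+g+t^{-1/2})\,W,\qquad W(0+)=0 .
$$

The coefficient is integrable by (1.2), so $W=0$. As $\rho_0\not\equiv0$, we obtain $\delta U=0$ and $\delta\mathsf d=0$, and the solutions coincide.

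### The remaining assertions

If $d_{0,3}=0$, then replacing $d_3$ by $-d_3$ gives a solution with the same data. Hence $d_3=0$ by uniqueness.

The function $\mathsf d(t)-d_0=\int_0^t\tau\circ X$ lies in $L^2$ and is uniformly continuous. It therefore tends to $0$ at infinity, so any limit of $d_0$ at infinity is preserved.

On $\mathbb R^2_+$, extend $\rho_0,u_{0,1},d_0$ evenly and $u_{0,2}$ oddly in $x_2$. The extended data satisfy the hypotheses on $\mathbb R^2$. By uniqueness, the solution has the same symmetry, so $u_2=\partial_2u_1=0$ and $\partial_2d=0$ on $\{x_2=0\}$. These are the required boundary conditions. Conversely, any half-plane solution in the class (1.2) extends by reflection to a solution on $\mathbb R^2$ in that class, which gives uniqueness. ∎
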